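\documentclass[12pt,a4paper]{article}
\usepackage[hmarginratio=1:1,bmargin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Br}{Br}
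\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title{\textbf{The dual of the Tate--Shafarevich group of an abelian variety over a curve over a higher local field}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{\textsc{Introduction}}

\subsection{Context and motivation}

For an abelian variety $A$ over a number field, Cassels and Tate \cite{Tat63} showed that $\Sha^1(A)$ and $\Sha^1(A^t)$ are dual to each other once their maximal divisible subgroups are removed. These subgroups are expected to vanish, so conjecturally nothing is lost. Over the function field of a complex curve they are often non-zero, and they are computed by the theory of Ogg and Shafarevich \cite{Ogg}.

Let now $K$ be the function field of a smooth projective curve $X$ over a field $k$ which is $\CC((t))$, a $p$-adic field, or a field of iterated Laurent series over one of these. Tate--Shafarevich groups are formed with the closed points of $X$. For finite modules and tori, duality theorems are due to Harari and Szamuely \cite{HS}, Colliot-Th\'el\`ene and Harari \cite{CTH}, and Izquierdo \cite{Izq16}. Abelian varieties were treated by Izquierdo in \cite{Izq}. For $k=\CC((t))$, his main theorem \cite[Theorem 0.2]{Izq} says that $\Sha^1(A)$ is dual, modulo divisible subgroups, to a group $\Sha^1_{nrs}(A^t)$ defined by larger local conditions. He obtains analogues for the other fields $k$.

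These results have two limitations. They require a hypothesis on the component groups of the N\'eron model, and they do not see the divisible subgroup of $\Sha^1(A)$. Over $\CC((t))$, that subgroup will turn out to have finite index. In this paper we remove both limitations, for all the above fields and all primes.

The second one is the more serious. Lang's theorem is not available over the residue fields of $X$, and the unramified cohomology of $A$ at a place of good reduction can be infinite. Thus $\Sha^1(A)$ is cut out, among the everywhere unramified classes, by infinitely many non-trivial conditions. We prove that, up to a finite group, any one of these conditions implies all the others.

\subsection{Organisation of the paper}

Section 1 collects some preliminaries. Section 2 deals with duality modulo divisible subgroups, first locally and then globally. Section 3 proves a descent theorem for the Brauer group of a surface over $k$, and Section 4 deduces from it the divisible part of $\Sha^1(A)$. With the notation of \S\ref{notation}, the outcome is the following.

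\begin{theorem}[Theorems \ref{duality}, \ref{kernel} and \ref{descent}, Corollaries \ref{corank} and \ref{complex}]\label{main}
Let $k$ be a $d$-local field, let $K=k(X)$, and let $A$ be any abelian variety over $K$.
\begin{itemize}
\item[(i)] For $1\le r\le d+2$ and every prime $\ell$, there is a perfect pairing of finite groups
$$\overline{\Sha^r(A)}\{\ell\}\times\overline{\Sha^{d+2-r}_{nrs}(\tilde A)}\{\ell\}\to\QZ,$$
where the local conditions ``$nrs$'' are those of Definition \ref{nrs}.
\item[(ii)] An element of $\Sha^r(A)$ is orthogonal to the subgroup $\Sha^{d+2-r}(\tilde A)$ if and only if it comes from $H^r(V,\cA)_{div}$ for some non-empty open $V\subseteq U$.
\item[(iii)] The restriction map
$$\Sha^1(K,A)\to\Sha^1(k^s(X),A)^{G_k}$$
has finite kernel and finite cokernel. For any single place $v$, the group $\Sha^1(K,A)$ has finite index in the group of everywhere unramified classes that vanish at $v$.
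\item[(iv)] For every prime $\ell$ there is an exact sequence
$$0\to\overline{\Sha^{d+1}_{nrs}(\tilde A)}\{\ell\}\to\big(\Sha^1(A)\{\ell\}\big)^D\to\Z_\ell^{\sigma_\ell}\to0,$$
where, $B$ being the $K/k$-trace of $A$,
$$\sigma_\ell=\dim H^1(X^s,j_*V_\ell\cA)^{G_k}-\rk\big(A(K)/B(k)\big).$$
If $k=\CC((t_0))\cdots((t_d))$, then $\sigma=\sigma_\ell$ does not depend on $\ell$, and $\Sha^1(A)\cong(\QZ)^\sigma\oplus F$, where $F$ is a finite group dual to $\overline{\Sha^{d+1}_{nrs}(\tilde A)}$.
\end{itemize}
\end{theorem}

For $r=1$, part (i) is the duality of \cite[Theorems 0.2, 4.7 and 6.15]{Izq} without its hypotheses. Part (ii) answers the questions that follow Corollaries 4.8 and 6.16 there. Both parts are proved by the method of \cite{HS} and \cite{Izq}, once the local kernel has been described at all primes. Most of the work goes into (iii), from which (iv) follows.

Section 5 shows that two natural strengthenings are false. The larger local conditions cannot be avoided: over $\CC((t))$ there is an abelian variety with good reduction everywhere such that $\overline{\Sha^1(A)}=0$ and $\overline{\Sha^1(A^t)}\cong(\Z/60)^2$. And there are elliptic curves over $\Q_p(u)$ for which $\Sha^1\{\ell\}$ is infinite for every $\ell\neq p$. This answers the last question of \cite{Izq} in the negative.

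\begin{remark}
The closest earlier results to (iii) concern a smooth projective variety $Y$. Colliot-Th\'el\`ene and Skorobogatov \cite{CTSk} proved, by restricting to curves, that $\Br(Y)\to\Br(Y^s)^{G_k}$ has finite cokernel in characteristic zero. This produces unramified classes, but not locally trivial ones. Qin proved the analogue of the first assertion of (iii) for finite $k$, away from the characteristic \cite[\S2.3]{Qin1}. For $k$ $p$-adic and $\cY$ a regular proper model of $Y$, he proved that $\Br(\cY)\to\Br(Y^s)^{G_k}$ has finite kernel and cokernel \cite{Qin2}. So when $k$ is itself $p$-adic, our Theorem \ref{brauer} is essentially his, although we give a separate proof. The idea of applying invariant cycle theorems to Brauer groups is also in \cite{Qin2}. For the other fields we use an induction on $d$ which passes through singular special fibres.
\end{remark}

\begin{remark}
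We do not compute the divisible part of $\Sha^r(A)$ for $r\ge2$. When $k$ is built on a $p$-adic field, we do not know whether $\overline{\Sha^1(A)}\{\ell\}$ vanishes for almost all $\ell$.
\end{remark}

\subsection{Notation}\label{notation}

\noindent\textbf{Fields.} We call \emph{$d$-local} a field $\CC((t_0))\cdots((t_d))$ with $d\ge0$, or $k'((t_2))\cdots((t_d))$ with $k'$ a $p$-adic field and $d\ge1$. This class is stable under finite extensions. We write $k^s$ for a separable closure, $G_k$ for the absolute Galois group, and $Y^s=Y\times_kk^s$.

\medskip\noindent\textbf{Abelian groups.} We write ${}_nM$ for the $n$-torsion of $M$, $M\{\ell\}$ for its $\ell$-primary torsion, $M_{div}$ for its maximal divisible subgroup, $\overline M=M/M_{div}$, and $TM=\varprojlim{}_nM$. The Pontryagin dual is $M^D$, and $M^*=\varinjlim(M/n)^D$ is the group of characters of finite order. A torsion group $M$ is \emph{of cofinite type} if every ${}_nM$ is finite. In that case $M\{\ell\}$ is artinian, and $M^*\{\ell\}$ is the dual of the finite group $\overline M\{\ell\}$. A group is \emph{bounded} if it has finite exponent, and a homomorphism is an \emph{isogeny} if its kernel and cokernel are bounded. A bounded group of cofinite type is finite.

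\medskip\noindent\textbf{Cohomology.} Cohomology is \'etale, $\mu=\QZ(1)$ and $\Br=H^2(-,\Gm)$.

\medskip\noindent\textbf{Setting.} The field $k$ is $d$-local, $X$ is a smooth projective geometrically integral $k$-curve, and $K=k(X)$. A \emph{place} is a closed point $v$ of $X$. The completion $K_v$ is $(d+1)$-local. We put $\Sha^r(M)=\Sha^r(K,M)=\Ker(H^r(K,M)\to\prod_vH^r(K_v,M))$, and similarly over $k^s(X)$. For $V\subseteq X$ open, $H^r_c(V,-)$ is the cohomology on $X$ of the extension by zero.

\medskip\noindent\textbf{Abelian varieties.} For an abelian variety $A$ over $K$ or over a $(d+1)$-local field, we put $\tilde A=\varinjlim_n{}_nA^t\otimes\mu_n^{\otimes d}$. Over $K$, we fix a non-empty open $j:U\hookrightarrow X$ on which $A$ extends to an abelian scheme $\cA$. We define $\tilde\cA$ in the same way, and $V_\ell\cA$ is the rational Tate module. For $V\subseteq U$ non-empty and $r\ge1$, the group $H^r(V,\cA)$ is torsion of cofinite type, and $H^1(V,\cA)$ is the group of classes in $H^1(K,A)$ that are unramified on $V$ (see \cite[Lemmas 2.17 and 2.20]{Izq} and their proofs).

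\section{\textsc{Preliminaries}}

\subsection{Duality for finite modules}

Put $F'=\underline{\mathrm{Hom}}(F,\QZ(d+1))$. For a finite module $F$ over a $(d+1)$-local field $L$, the cup product
\begin{equation}\label{locfin}
H^i(L,F)\times H^{d+2-i}(L,F')\to\QZ
\end{equation}
is a perfect pairing of finite groups. Inflation from the residue field is adjoint to the residue map (\cite[I.2.17]{Mil}, \cite[\S0.4]{Izq}). For a finite locally constant sheaf $F$ on a non-empty open $V\subseteq X$, the cup product
\begin{equation}\label{globfin}
H^i_c(V,F)\times H^{d+3-i}(V,F')\to\QZ
\end{equation}
is also a perfect pairing of finite groups \cite[\S2]{Izq16}. Signs will play no role.

For any sheaf $F$ on $V$ and any non-empty open $V'\subseteq V$, there are exact sequences
\begin{gather}
\bigoplus_{v\notin V}H^{i-1}(K_v^h,F)\to H^i_c(V,F)\to H^i(V,F)\to\bigoplus_{v\notin V}H^i(K_v^h,F),\label{seq1}\\
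H^i_c(V',F)\to H^i_c(V,F)\to\bigoplus_{v\in V\setminus V'}H^i(\cO_v^h,F),\label{seq2}
\end{gather}
where $h$ denotes henselisation. For finite $F$, the first map of \eqref{seq1} is adjoint to localisation on the cohomology of $F'$. Passing from $K_v^h$ to $K_v$ does not change the cohomology of finite modules, the groups $A(-)/n$, or the groups $H^i(-,A)$ for $i\geq1$ (cf.\ \cite[I.3.10]{Mil}).

\subsection{Semi-abelian varieties and relative curves}

\begin{lemma}\label{semiab}
Let $P\to P'$ be a morphism of semi-abelian varieties over a field $l$ of characteristic zero. If its kernel is affine, then $H^1(l,P)\to H^1(l,P')$ has bounded kernel.
\end{lemma}

\begin{proof}
Let $Q$ and $Q'$ be the abelian quotients. By Hilbert 90, $H^1(l,P)\to H^1(l,Q)$ has bounded kernel. The inverse image in $P$ of the torus of $P'$ is affine, so $Q\to Q'$ has finite kernel. By Poincar\'e reducibility, some composite $Q\to Q'\to Q$ is multiplication by a non-zero integer.
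\end{proof}

\begin{lemma}\label{curve}
Let $R$ be a henselian discrete valuation ring of residue characteristic zero. Let $\cC$ be a regular flat projective curve over $R$, with reduced special fibre $C_0$.
\begin{itemize}
\item[(i)] A class in $\Br(\cC)$ whose value at every point of $C_0$, closed or not, is zero, is itself zero.
\item[(ii)] If the residue field is algebraically closed, then $\Br(\cC)=0$, and $\Pic(\cC)\to\Pic(C_0)$ is surjective with uniquely divisible kernel.
\end{itemize}
\end{lemma}

\begin{proof}
The group $\Br(\cC)$ is torsion, the map $\Pic(\cC)\to\Pic(C_0)$ is surjective, and $H^i(\cC,\mu_n)=H^i(C_0,\mu_n)$ by proper base change. By the Kummer sequence, the maps $\Br(\cC)\to\Br(C_0)$ and $\Pic(\cC)/n\to\Pic(C_0)/n$ are injective.

For (i), we may blow up closed points and assume that $C_0$ has strict normal crossings. Let $\nu:\tilde C_0\to C_0$ be the normalisation. The cokernel of $\Gm\to\nu_*\Gm$ is a sum of copies of $\Gm$ placed at the nodes. By Hilbert 90, $\Br(C_0)$ injects into $\Br(\tilde C_0)$, hence into the Brauer groups of the generic points.

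In (ii), the first claim follows from (i) and Tsen's theorem. The two Picard groups have the same $n$-torsion $H^1(C_0,\mu_n)$, so the second claim follows from the snake lemma.
\end{proof}

\section{\textsc{Duality modulo divisible subgroups}}

In this section $1\le r\le d+2$ and $r'=d+2-r$.

\subsection{Local study}

Let $L=\kappa((t))$ with $\kappa$ a $d$-local field, and let $A$ be an abelian variety over $L$. Let $\mathcal N$ be its N\'eron model over $\cO=\kappa[[t]]$, and let $N^0$ be the identity component of the special fibre. Dualising the Kummer sequences by \eqref{locfin} and passing to the limit, we get an exact sequence
\begin{equation}\label{locseq}
0\to(TH^r(L,A))^D\to H^{r'}(L,\tilde A)\to H^{r-1}(L,A)^*\to0 .
\end{equation}
Its first term is divisible, because Tate modules are torsion-free.

Since the component group of $\mathcal N$ is finite, the inverse systems ${}_nN^0(\kappa^s)$ and ${}_nA(L^{nr})$ are pro-isomorphic. By duality over $L^{nr}$ and over $\kappa$, the residue map therefore takes the form
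$$\partial:H^{d+1}(L,\tilde A)\to H^d(\kappa,H^1(L^{nr},\tilde A))=\big(\varprojlim H^1(\kappa,{}_nN^0)\big)^D.$$
The Kummer sequence of $N^0$ identifies $(TH^1(\kappa,N^0))^D$ with the annihilator of $N^0(\kappa)$ in the last group.

\begin{definition}\label{nrs}
The group $H^{d+1}_{nrs}(L,\tilde A)$ is the maximal divisible subgroup of $\partial^{-1}\big((TH^1(\kappa,N^0))^D\big)$. For $i\le d$ we put $H^i_{nrs}(L,\tilde A)=H^i(L,\tilde A)_{div}$.
\end{definition}

In degree $d+1$ this is the construction of \cite{Izq}, applied to the identity component and followed by passage to the divisible part.

\begin{theorem}\label{local}
The kernel of $H^{r'}(L,\tilde A)\to H^{r-1}(L,A)^*$ is $H^{r'}_{nrs}(L,\tilde A)$.
\end{theorem}

\begin{proof}
The kernel is divisible by \eqref{locseq}. If $r\ge2$, the primary components of the target are finite, and we are done. Let $r=1$. The Kummer class of a point of $\mathcal N^0(\cO)$ is inflated from that of its reduction, and $\mathcal N^0(\cO)\to N^0(\kappa)$ is surjective. As inflation is adjoint to $\partial$, the group $\partial^{-1}((TH^1(\kappa,N^0))^D)$ is the annihilator of $\mathcal N^0(\cO)$. It contains the annihilator of $A(L)$ with finite index. The latter is divisible, so it is the maximal divisible subgroup.
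\end{proof}

\begin{remark}\label{compare}
By Theorem \ref{local}, our groups agree with those of \cite{Izq} at the primes where the latter are defined, up to the following change of coefficients. If $\kappa=\CC((t_0))\cdots((t_d))$, then $\tilde A\cong A^t_{tors}$, which has the same cohomology as $A^t$ in degrees $\ge2$. If $d=0$, then $H^1(L,A^t)$ is the quotient of $H^1(L,\tilde A)$ by $A^t(L)\otimes\QZ$, and the pairing with $A(L)$ factors through this quotient.

In the case $d=0$, the unramified subgroup $H^1_{nr}(L,A^t)$ is the image of $\Ker\partial$, because $A^t(L^{nr})$ is uniquely divisible modulo torsion. So it annihilates $\mathcal N^0(\cO)$, and $H^1_{nr}(L,A^t)_{div}$ annihilates $A(L)$. This answers the question in \cite[Remark 2.13]{Izq}.
\end{remark}

\subsection{Global study}

Let $A$ be an abelian variety over $K$, and put
$$\Sha^{r'}_{nrs}(\tilde A)=\{\xi\in H^{r'}(K,\tilde A):\ \xi_v\in H^{r'}_{nrs}(K_v,\tilde A)\text{ for all }v\}.$$
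When $d=0$ and $r=1$, the group $\Sha^1_{nrs}(A^t)$ is the quotient of this one by the divisible group $A^t(K)\otimes\QZ$. For $V\subseteq U$ open and non-empty, let $D^r(V)$ be the image of $H^r_c(V,\cA)\to H^r(K,A)$. The next lemma follows an argument of \cite{HS}.

\begin{lemma}\label{DV}
\begin{itemize}
\item[(i)] We have $\Sha^r(A)\subseteq D^r(V)$. For each $\ell$, the $\ell$-primary parts are equal once $V$ is small enough. The same holds for $\tilde A$ in degree $r'$.
\item[(ii)] There is an exact sequence
$\bigoplus_vH^{r-1}(K_v^h,A)\to H^r_c(V,\cA)\to D^r(V)\to0$,
where $v$ runs over all places and the map at $v$ passes through $H^r_c(V\setminus\{v\},\cA)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The groups $D^r(V)$ are of cofinite type and decrease as $V$ shrinks. By \eqref{seq1}, their intersection is $\Sha^r(A)$. Their $\ell$-primary parts are artinian, so they stabilise. The proof for $\tilde A$ is the same.

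(ii) The sequence is a complex by \eqref{seq1}. For $v\in V$, the map $H^r(\cO_v^h,\cA)\to H^r(K_v^h,A)$ is injective. Indeed, for $r=1$ it is an inflation map. For $r\ge2$ we may replace $\cA$ by its torsion, which is unramified, and use a section of $G_{K_v}\to G_{k(v)}$.

Suppose that $\alpha\in H^r_c(V,\cA)$ vanishes over $K$, hence in $H^r(V',\cA)$ for some $V'\subseteq V$. By the above and \eqref{seq2}, it comes from $H^r_c(V',\cA)$. Now apply \eqref{seq1} to $V'$.
\end{proof}

\begin{theorem}\label{duality}
There is a natural pairing $\Sha^r(A)\times\Sha^{r'}_{nrs}(\tilde A)\to\QZ$. For every $\ell$, it induces a perfect pairing between the finite groups $\overline{\Sha^r(A)}\{\ell\}$ and $\overline{\Sha^{r'}_{nrs}(\tilde A)}\{\ell\}$.
\end{theorem}

\begin{proof}
Dualising the Kummer sequences by \eqref{globfin} gives an exact sequence
$$0\to(TH^{r+1}_c(V,\cA))^D\to H^{r'}(V,\tilde\cA)\to H^r_c(V,\cA)^*\to0,$$
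whose first term is divisible. Let $\Xi(V)\subseteq H^{r'}(V,\tilde\cA)$ be the inverse image of $D^r(V)^*$. By Lemma \ref{DV}(ii) and Theorem \ref{local}, it consists of the classes that lie in $H^{r'}_{nrs}(K_v,\tilde A)$ at every place. Hence $\varinjlim_V\Xi(V)=\Sha^{r'}_{nrs}(\tilde A)$.

The maps $\Xi(V)\to D^r(V)^*$ are surjective with divisible kernel, and they are compatible with shrinking $V$. By Lemma \ref{DV}(i), they give in the limit a surjection with divisible kernel from $\Sha^{r'}_{nrs}(\tilde A)\{\ell\}$ onto the finite group $\Sha^r(A)^*\{\ell\}$.
\end{proof}

\begin{theorem}\label{kernel}
Consider the restricted pairing $\Sha^r(A)\times\Sha^{r'}(\tilde A)\to\QZ$. Its right kernel is $\Sha^{r'}(\tilde A)\cap\Sha^{r'}_{nrs}(\tilde A)_{div}$. Its left kernel consists of the elements that come from $H^r(V,\cA)_{div}$ for some $V$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem \ref{duality}. For the second we work on $\ell$-primary parts. Lift $a\in\Sha^r(A)$ to $a_c\in H^r_c(V,\cA)$, with image $a_V\in H^r(V,\cA)$. Lift $\xi\in\Sha^{r'}(\tilde A)$ to $\xi_c\in H^{r'}_c(V,{}_n\tilde\cA)$ for some $n$. The pairing of $a$ and $\xi$ is the trace of $\delta(a_c)\cup\xi_c=\delta(a_V)\cup\xi_c$, where $\delta$ is the Kummer map. It vanishes if $a_V$ is divisible. If $a$ comes from $b\in H^r(V,\cA)_{div}$, then by \eqref{seq1} we can choose $a_c$ with $a_V=b$. So $a$ is in the left kernel.

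Conversely, let $a$ be in the left kernel. Take $V$ so small that $H^{r'}_c(V,\tilde\cA)\{\ell\}$ maps into $\Sha^{r'}(\tilde A)$. By \eqref{globfin}, the map $H^{r'}_c(V,\tilde\cA)\to H^r(V,\cA)^*$ is surjective. So every character of $\ell$-power order kills $a_V$. The $\ell$-primary component of $a_V$ therefore lies in $H^r(V,\cA)_{div}$, and it maps to $a$.
\end{proof}

\section{\textsc{Brauer groups of surfaces over higher local fields}}

In this section $k$ is $d$-local or equal to $\CC$. The proofs are by induction: we treat $\CC$ and the $p$-adic fields, and then pass from $\kappa$ and its finite extensions to $\kappa((t))$.

Let $Y$ be a smooth projective surface over $k$. We call $\alpha\in\Br(Y)$ \emph{null} if $\alpha(y)\in\Br(k(y))$ is zero for every point $y$ of dimension $\le1$. Note that if $\alpha$ vanishes at the generic point of a curve, then it vanishes at the regular points of that curve. Our aim is the following theorem.

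\begin{theorem}\label{brauer}
Let $Y$ be a smooth projective geometrically connected surface over $k$. There is an integer $m\ge1$ such that every element of $m\cdot\Br(Y^s)^{G_k}$ comes from a null class in $\Br(Y)$.
\end{theorem}

\subsection{Finitely many curves suffice}

\begin{proposition}\label{detect}
Let $Y$ be a smooth projective surface over $k$. There are a finite set $\Sigma$ of one-dimensional points of $Y$ and an integer $m\ge1$ such that $m\alpha$ is null whenever $\alpha\in\Br(Y)$ vanishes on $\Sigma$.
\end{proposition}

\begin{proof}
We may assume that $Y$ is connected. Over $\CC$, every class is null by Tsen's theorem.

\medskip\noindent\emph{The $p$-adic case} (compare \cite[Corollary 2.6]{CTSa}). By \cite{Lic}, a Brauer class on a smooth projective $p$-adic curve is zero if it vanishes at all closed points. So nullity can be tested on closed points. Vanishing at a given closed point can be imposed by one element of $\Sigma$. Since $\Br(Y)\{p\}$ is artinian, finitely many points suffice for it. Let $\alpha$ have order prime to $p$.

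By \cite[Theorem 6.5]{dJ}, there is an alteration $\pi:Y'\to Y$ such that $Y'$ has a strictly semi-stable projective model $\cY'$ over the integers of a finite extension of $k$. Let $Z_1,\dots,Z_q$ be the components of the smooth locus of the special fibre. Choose closed points $x_i\in Z_i$, and lift them to unramified points $y_i$ of $Y'$. Assume that $\alpha$ vanishes at the $\pi(y_i)$. The residue of $\pi^*\alpha$ along $Z_i$ is then a character of $\pi_1(Z_i)$, of order prime to $p$, which vanishes at $x_i$. These characters form a finite group, because the prime-to-$p$ part of the geometric part of $\pi_1(Z_i)^{ab}$ is finite \cite[Theorem 1]{KL}.

By purity \cite{Ces}, a fixed multiple $m\pi^*\alpha$ thus lies in $\Br(\cY')$. It vanishes at all closed points of $Y'$, since rings of $p$-adic integers have trivial Brauer group. As $\pi_*\pi^*=\deg\pi$ on $CH_0(Y)$, the class $m\deg(\pi)\alpha$ is orthogonal to $CH_0(Y)$. Corestriction is injective on Brauer groups of $p$-adic fields, so this class vanishes at all closed points.

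\medskip\noindent\emph{The case $k=\kappa((t))$.} Choose a regular flat projective model $\cY$ over $\kappa[[t]]$ whose reduced special fibre $\bigcup Y_i$ has strict normal crossings. Put $Y_i^\circ=Y_i\setminus\bigcup_{i'\ne i}Y_{i'}$. Induction gives finite sets $\Sigma_i\subset Y_i$ and a common integer $m$. Add to $\Sigma_i$ the generic point of a general hyperplane section $H_i\subset Y_i$. By the Lefschetz theorem \cite[II.5.1]{GM}, the map $\pi_1(H_i\cap Y_i^\circ)\to\pi_1(Y_i^\circ)$ is surjective.

For $\xi\in\Sigma_i$, the ring $\cO_{\cY,\xi}$ is regular of dimension two. Choose $z$ in it which, together with the equation of any one component through $\xi$, generates the maximal ideal. Then $\cO_{\cY,\xi}/z$ is a discrete valuation ring with residue field $\kappa(\xi)$, and its generic point $\tilde\xi$ is a one-dimensional point of $Y$. Let $\Sigma$ be the set of these $\tilde\xi$.

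Suppose that $\alpha$ vanishes on $\Sigma$. Residues commute with transversal pull-back. So the residue of $\alpha$ in $H^1(Y_i^\circ,\QZ)$ vanishes on $H_i\cap Y_i^\circ$, and hence is zero. By purity, $\alpha\in\Br(\cY)$. Now $\alpha(\tilde\xi)=0$ implies $\alpha(\xi)=0$, so $m\alpha$ is null on every $Y_i$. Let $y\in Y$ have dimension one, and let $\cC\to\cY$ be a resolution of its closure. Every point of the special fibre of $\cC$ maps to a point of dimension $\le1$ of some $Y_i$. By Lemma \ref{curve}(i), $m\alpha(y)=0$.
\end{proof}

\subsection{Invariant cycles}

\begin{lemma}\label{cycles}
Let $k=\kappa((t))$, and let $\cY$ be a strictly semi-stable projective model of a geometrically connected surface $Y$. Assume that the components $Y_1,\dots,Y_q$ of its special fibre $Y_0$ are geometrically connected. Then the specialisation map
$$\spe:H^2(Y_0^s,\mu)^{G_\kappa}\to H^2(Y^s,\mu)^{G_k}$$
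has bounded cokernel.
\end{lemma}

\begin{proof}
Fix a projective embedding of $\cY$, with hyperplane class $H$. Restriction to smooth hyperplane sections of the $Y_i$ gives a $G_\kappa$-invariant map $\deg:H^2(Y_0^s,\mu)\to(\QZ)^q$. Let $I$ be the inertia group. We claim that:
\begin{itemize}
\item[(a)] $\spe:H^2(Y_0^s,\mu)\to H^2(Y^s,\mu)^I$ has finite cokernel;
\item[(b)] $\Ker(\spe)\cap\Ker(\deg)$ is finite.
\end{itemize}
The lemma follows. Indeed, by (a) a fixed multiple of any $G_k$-invariant class lifts to some $c_0$. For $g\in G_\kappa$, the element $gc_0-c_0$ lies in the group of (b), so a fixed multiple of $c_0$ is invariant.

To prove the claims, we extend scalars to $\kappa^s[[t]]$ and choose an isomorphism $\kappa^s\cong\CC$. By N\'eron desingularisation \cite[\S4]{Art}, $\CC[[t]]$ is a filtered colimit of smooth $\CC[t]$-algebras. So the model and its semi-stable charts descend to a projective morphism $\pi:\mathcal Z\to S$, with $S$ smooth over $\CC[t]$ and $\pi$ smooth outside $t=0$. Let $x\in S(\CC)$ be the image of the closed point. Choose a small analytic disc in $S(\CC)$ through $x$ on which $t$ is a coordinate. Over this disc, $\mathcal Z$ is a projective semi-stable degeneration. Let $Z_0=Y_0^s$ be its special fibre, $Z_u$ a nearby fibre, and $\gamma$ the monodromy.

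The sheaf $R^2\pi_*\Z/n$ is locally constant outside the smooth divisor $t=0$, and both the disc and $\Spec\CC[[t]]$ meet this divisor transversally at $x$. By proper base change, Abhyankar's lemma and the comparison theorem, $\spe$ is thus identified with $H^2(Z_0,\QZ)\to H^2(Z_u,\QZ)$, and $\gamma$ with a topological generator of $I$.

The Clemens--Schmid sequence \cite{Cle,Mor}
$$\Q^q\to H^2(Z_0,\Q)\to H^2(Z_u,\Q)\xrightarrow{\gamma-1}H^2(Z_u,\Q)$$
is exact, the first map being given by the classes of the components. Since $\sum Y_i$ is principal, we have
$$\Big(\sum a_iY_i\Big)^2\cdot H=-\sum_{i<i'}(a_i-a_{i'})^2\,(Y_i\cdot Y_{i'}\cdot H).$$
As $Z_0$ is connected, a class $\sum a_iY_i$ killed by $\deg$ has all $a_i$ equal, and so is zero. Thus, with rational coefficients, the cokernel in (a) and the group in (b) vanish. The integral cohomology groups are finitely generated, so (a) and (b) follow.
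\end{proof}

\subsection{The obstruction attached to a curve}

Let $f:C\to Y$ be a morphism of projective $k$-schemes. We assume that $C$ is a reduced curve with at worst nodes, and that $Y$ is smooth or has strict normal crossings. Neither need be connected. Let $E_f$ be the $H^2$ of the homotopy fibre of $R\Gamma(Y^s,\mu)\to R\Gamma(C^s,\Gm)$. Since $\Br(C^s)=0$, there is an exact sequence of $G_k$-modules
\begin{equation}\label{ext}
0\to M_f\to E_f\to H^2(Y^s,\mu)\to0,\qquad M_f=\Pic(C^s)/f^*\big(\Pic(Y^s)_{tors}\big).
\end{equation}
We denote its connecting map by
$$o_f:H^2(Y^s,\mu)^{G_k}\to H^1(k,M_f).$$
The groups $\Pic^0_Y$ and $\Pic^0_C$ are semi-abelian varieties. Let $P_f$ be the cokernel of $\Pic^0_Y\to\Pic^0_C$. All these objects are contravariant for commutative squares.

\begin{lemma}\label{formal}
\begin{itemize}
\item[(i)] There is a functorial isogeny $H^1(k,P_f)\to H^1(k,M_f)$.
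\item[(ii)] If $c^s$ comes from $c\in H^2(Y,\mu)$, then $\pm o_f(c^s)$ is the image of $f^*c$ under $\Br(C)\to H^1(k,\Pic(C^s))\to H^1(k,M_f)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $M_f^0=\Pic^0_C(k^s)/f^*(\Pic^0_Y(k^s)_{tors})$. The surjection $M_f^0\to P_f(k^s)$ has uniquely divisible kernel, so $H^1(k,M_f^0)=H^1(k,P_f)$. The map $M_f^0\to M_f$ has finite kernel and finitely generated cokernel, so it induces an isogeny on $H^1$.

(ii) Represent $R\Gamma(Y^s,\mu)\to R\Gamma(C^s,\Gm)$ by a map $\phi$ of complexes of $G_k$-modules. A hypercocycle for $c$ begins with $(c_0,c_1)$, where $c_0$ represents $c^s$ and $dc_1(g)=gc_0-c_0$. Write $\phi(c_0)=db$. Up to sign, both classes are represented by $g\mapsto\phi(c_1(g))-(gb-b)$.
\end{proof}

\begin{proposition}\label{obstruction}
If $Y$ is a smooth surface and $C$ is smooth, then $o_f$ has bounded image.
\end{proposition}

\begin{proof}
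Over $\CC$ there is nothing to prove. By restriction and corestriction, we may always replace $k$ by a finite extension.

\medskip\noindent\emph{The $p$-adic case.} Here $P_f$ is an abelian variety, so the prime-to-$p$ part of $H^1(k,P_f)$ is finite \cite[I.3.3 and I.3.4]{Mil}. The image of $H^2(Y^s,\Q_p(1))^{G_k}$ has finite index in $H^2(Y^s,\mu)^{G_k}\{p\}$. So it is enough to show that $o_f$ kills the image of each $c\in H^2(Y^s,\Q_p(1))^{G_k}$.

Choose very ample line bundles on $C$ whose classes span $H^2(C^s,\Q_p(1))^{G_k}$. They give a closed immersion $f':C\to Y'=Y\times\prod\mathbb P^{n_i}$, with $M_{f'}=M_f$ and $P_{f'}=P_f$. By Lemma \ref{formal}(ii), $o_{f'}$ kills the images of the $\Q_p$-multiples of the hyperplane classes. Subtracting such multiples from the pull-back of $c$, we obtain an invariant class $c'$ which vanishes on $C^s$ and has the same obstruction. Consider the exact sequence
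\begin{multline*}
0\to V_pP_f\to H^2_c((Y'\setminus C)^s,\Q_p(1))\\
\to\Ker\big(H^2(Y'^s,\Q_p(1))\to H^2(C^s,\Q_p(1))\big)\to0 .
\end{multline*}
It maps to the sequence \eqref{ext} for $f'$. Its middle term is a de Rham representation \cite{Kis}, so the coboundary of $c'$ lies in $H^1_g(k,V_pP_f)$. For an abelian variety, this subspace is spanned by the Kummer classes of rational points \cite[Example 3.11]{BK}. It therefore maps to zero in $H^1(k,P_f)=H^1(k,M_f^0)$, and hence in $H^1(k,M_f)$.

\medskip\noindent\emph{The case $k=\kappa((t))$.} After a finite extension, and working on each connected component of $Y$, we may assume that $Y$ has a model $\cY$ as in Lemma \ref{cycles} \cite{KKMS}. Choose a regular projective model $\cC$ of $C$ such that $f$ extends to $\cC\to\cY$ and the reduced special fibre $C_0$ has strict normal crossings. Let $f_0:C_0\to Y_0$ be the induced morphism over $\kappa$.

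\smallskip\noindent(A) \emph{The map $o_{f_0}$ has bounded image.} Put $\tilde Y=\coprod_{i\geq1}Y_i$ and $\Delta=\coprod_{1\le i<i'}Y_i\cap Y_{i'}$, with its two maps $a,b:\Delta\to\tilde Y$. Let $\tilde C_0$ be the normalisation of $C_0$, and lift $f_0$ to $g:\tilde C_0\to\tilde Y$. We have a commutative square
$$\begin{array}{ccc}
\tilde C_0\sqcup\Delta\sqcup\Delta&\xrightarrow{\ f^+=(g,a,b)\ }&\tilde Y\\[2pt]
\downarrow&&\downarrow\\[2pt]
C_0\sqcup\Delta&\xrightarrow{\qquad f^-\qquad}&Y_0 .
\end{array}$$
By induction, $o_{f^+}$ has bounded image. Let us check that $P_{f^-}\to P_{f^+}$ has affine kernel.

The Mayer--Vietoris spectral sequence of $Y_0^s$ degenerates rationally at $E_2$, for reasons of weight \cite{Del}. So the sequence
$$H^1(Y_0^s,\Q_\ell)\to H^1(\tilde Y^s,\Q_\ell)\xrightarrow{a^*-b^*}H^1(\Delta^s,\Q_\ell)$$
is exact. Hence the image of $\Pic^0_{Y_0}$ has finite index, say $e$, in the kernel of $a^*-b^*:\Pic^0_{\tilde Y}\to\Pic^0_\Delta$. Let $(\lambda,\lambda')$ be a geometric point of $\Pic^0_{C_0}\times\Pic^0_\Delta$ which dies in $P_{f^+}$. Then
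$$(\lambda|_{\tilde C_0},\lambda',\lambda')=(g^*\eta,a^*\eta,b^*\eta)$$
for some $\eta\in\Pic^0_{\tilde Y}(\kappa^s)$. So $e\eta$ comes from $\Pic^0_{Y_0}$. In $P_{f^-}$, the point $e(\lambda,\lambda')$ is therefore equal to a point $(\lambda'',0)$ with $\lambda''$ in the torus $\Ker(\Pic^0_{C_0}\to\Pic^0_{\tilde C_0})$. Thus the kernel is affine.

By Lemmas \ref{semiab} and \ref{formal}(i), $H^1(\kappa,M_{f^-})\to H^1(\kappa,M_{f^+})$ has bounded kernel. By functoriality, $o_{f^-}$ has bounded image. Finally, $o_{f_0}$ factors through $o_{f^-}$.

\smallskip\noindent(B) \emph{Return to the generic fibre.} Let $\cC^{sh}\to\cY^{sh}$ be the base change to the strict henselisation of $\kappa[[t]]$. By Lemma \ref{curve}(ii), $\Br(\cC^{sh})=0$. The construction of \eqref{ext} thus gives an exact sequence of $G_\kappa$-modules
$$0\to M^{sh}\to E^{sh}\to H^2(\cY^{sh},\mu)\to0,$$
where $M^{sh}$ is the cokernel of $H^1(\cY^{sh},\mu)\to\Pic(\cC^{sh})$. It maps to the sequences \eqref{ext} for $f_0$ and for $f$. By proper base change, $H^i(\cY^{sh},\mu)=H^i(Y_0^s,\mu)$. By Lemma \ref{curve}(ii), $M^{sh}\to M_{f_0}$ is then surjective with uniquely divisible kernel, so $H^1(\kappa,M^{sh})=H^1(\kappa,M_{f_0})$. It follows that $o_f\circ\spe$ factors through $o_{f_0}$. We conclude by (A) and Lemma \ref{cycles}.
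\end{proof}

\subsection{Proof of Theorem \ref{brauer}}

Let $f:C\to Y$ be the disjoint union of a smooth ample curve $C_1$ and of the normalisations of the curves given by Proposition \ref{detect}. It suffices to show that
$$\Ker(\Br(Y)\to\Br(C))\to\Br(Y^s)^{G_k}$$
has bounded cokernel. By corestriction, this can be checked after a finite extension of $k$. As $C_1$ meets every curve, we may thus assume that each component of $C$ is geometrically connected and has a rational point which maps into $C_1$.

Take a class in $\Br(Y^s)^{G_k}$. We are free to multiply it by integers that do not depend on it. By \cite[Theorem 2.1]{CTSk}, we may assume that it comes from some $\alpha\in\Br(Y)$, and $\alpha$ lifts to $H^2(Y,\mu)$. Let $\beta\in H^1(k,\Pic(C^s))$ be the image of $f^*\alpha$. By Lemma \ref{formal}(ii) and Proposition \ref{obstruction}, we may assume that $\beta$ dies in $H^1(k,M_f)$.

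By the weak Lefschetz theorem for $C_1$, the map $f^*$ is injective on $\Pic(Y^s)_{tors}$. So $\beta$ comes from $H^1(k,\Pic(Y^s))$. Since $Y(k)\ne\emptyset$, it comes from an element of $\Ker(\Br(Y)\to\Br(Y^s))$. Subtracting this element from $\alpha$, we get $\beta=0$. Then $f^*\alpha$ is constant on each component of $C$. Evaluating at the chosen rational points shows that these constants are equal. We subtract their common value, and obtain $f^*\alpha=0$. \qed

\section{\textsc{The divisible part of the Tate--Shafarevich group}}

We return to an abelian variety $A$ over $K$. Put $\Sha^1_{geo}(A)=\Sha^1(k^s(X),A)$. Its inverse image in $H^1(K,A)$ is the group $\Sha^1_{nr}(A)$ of everywhere unramified classes. For a place $v$, let $\Sha^1_{nr,v}(A)$ be the kernel of $\Sha^1_{nr}(A)\to H^1(K_v,A)$. All these groups are of cofinite type.

Let $B$ be the $K/k$-trace of $A$. Then $B_K$ is an abelian subvariety of $A$, and $A(k^s(X))/B(k^s)$ is finitely generated by the Lang--N\'eron theorem \cite{Con}.

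\begin{theorem}\label{descent}
For every place $v$, both maps
$$\Sha^1(A)\hookrightarrow\Sha^1_{nr,v}(A)\to\Sha^1_{geo}(A)^{G_k}$$
have finite kernel and finite cokernel.
\end{theorem}

\begin{proof}
It is enough to show that the second map has bounded kernel and that the composite has bounded cokernel.

\smallskip\noindent\emph{The kernel.} It lies in $H^1(k,A(k^s(X)))$. By Lang--N\'eron, the map from $H^1(k,B)$ to this group has bounded cokernel. Choose $A\to B_K$ whose restriction to $B_K$ is multiplication by some $e\ge1$. If $b\in H^1(k,B)$ dies in $H^1(K_v,A)$, then $eb$ dies in $H^1(K_v,B)$. By properness it dies in $H^1(k(v),B)$. So $e[k(v):k]\,b=0$.

\smallskip\noindent\emph{The cokernel.} By Bertini's theorem and Poincar\'e reducibility, $A$ is, up to isogeny, a direct factor of the Jacobian $J$ of a smooth projective $K$-curve with a rational point. We may therefore assume that $A=J$. Let $Y\to X$ be a regular projective model of this curve. Then $Y$ is a smooth geometrically connected surface over $k$, and the fibration has a section. There is a natural map
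$$\Br(Y)\to\Br(Y_K)\to H^1(K,J).$$
Over $k^s$, it induces a $G_k$-equivariant isomorphism $\Br(Y^s)\cong\Sha^1_{geo}(J)$ (\cite[\S4]{Gro}, \cite[Theorem 3.1]{Tat66}).

Let $\alpha\in\Br(Y)$ be null. For each place $w$, Lemma \ref{curve}(i) shows that $\alpha$ vanishes on $Y\times_X\Spec\hat\cO_w$. So its image in $H^1(K,J)$ lies in $\Sha^1(J)$. We conclude by Theorem \ref{brauer}.
\end{proof}

\begin{corollary}\label{corank}
For every prime $\ell$, the corank of $\Sha^1(A)\{\ell\}$ is
$$\sigma_\ell=\dim H^1(X^s,j_*V_\ell\cA)^{G_k}-\rk\big(A(K)/B(k)\big),$$
and there is an exact sequence
$$0\to\overline{\Sha^{d+1}_{nrs}(\tilde A)}\{\ell\}\to\big(\Sha^1(A)\{\ell\}\big)^D\to\Z_\ell^{\sigma_\ell}\to0 .$$
\end{corollary}

\begin{proof}
Put $W=\cA_{tors}$ and $\rho=\rk(A(K)/B(k))$. If $L$ is a completion of $k^s(X)$, then $A(L)$ has a divisible subgroup of finite index, so $H^1(L,W)=H^1(L,A)$. The group $H^1(X^s,j_*W)$ consists of the locally trivial classes in $H^1(U^s,W)$. The Kummer sequence therefore gives an exact sequence
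$$0\to A(k^s(X))\otimes\QZ\to H^1(X^s,j_*W)\to\Sha^1_{geo}(A)\to0 .$$
Take $G_k$-invariants. An element of $\Sha^1(A)$ lifts to $H^1(U,W)$, and the restriction of this lift to $U^s$ is an invariant element of $H^1(X^s,j_*W)$. By Theorem \ref{descent}, the map
\begin{equation}\label{inv}
H^1(X^s,j_*W)^{G_k}\to\Sha^1_{geo}(A)^{G_k}
\end{equation}
thus has finite cokernel. Its kernel is isogenous to $(\QZ)^\rho$, since the invariants of $A(k^s(X))/B(k^s)$ have rank $\rho$. Using Theorem \ref{descent} again, we get the corank. The exact sequence now follows from Theorem \ref{duality}.
\end{proof}

\begin{corollary}\label{complex}
Let $k=\CC((t_0))\cdots((t_d))$. Then $\Sha^1(A)\cong(\QZ)^\sigma\oplus F$ for some integer $\sigma$ and some finite group $F$. The group $\overline{\Sha^{d+1}_{nrs}(\tilde A)}$ is finite and dual to $F$.
\end{corollary}

\begin{proof}
By Theorems \ref{duality} and \ref{descent} and the properties of \eqref{inv}, it suffices to show that $H^1(X^s,j_*W)^{G_k}$ is isogenous to a power of $\QZ$.

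Descend $(X,U,\cA)$ along a point $\Spec k\to S$, where $S$ is a smooth complex variety. We can arrange that $X$ becomes a smooth projective $S$-curve $\pi$, that $U$ becomes the complement of a divisor \'etale over $S$, and that $\cA$ becomes an abelian scheme. The sheaves $R^1\pi_*j_*({}_n\cA)$ are then locally constant and commute with base change. Let $\mathbb H$ be the local system of integral first homology groups of $\cA$. Then $\Lambda=R^1\pi_*j_*\mathbb H$ is a local system of finitely generated groups on $S(\CC)$, and $\Lambda\otimes\QZ\to R^1\pi_*j_*W$ is an isogeny on stalks.

Choose a smooth compactification of $S$ with strict normal crossings boundary. The valuation ring of rank $d+1$ of $k$ is henselian, with residue field $\CC$. So our $k$-point factors through the henselisation of the compactification at a complex point $x$. Let $z_1,\dots,z_q$ be local equations of the boundary at $x$. By Abhyankar's lemma, the local fundamental group of $S$ at $x$ is $\hat\Z(1)^q$, the completion of the topological one. In $k$, each $z_i$ is a monomial in $t_0,\dots,t_d$ times a unit, and the units are divisible. Hence $G_k=\hat\Z(1)^{d+1}\to\hat\Z(1)^q$ is given by an integer matrix.

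So a dense subgroup $\Gamma\cong\Z^{d+1}$ of $G_k$ acts on a stalk $\Lambda_u$, and there is a $\Gamma$-equivariant isogeny $\Lambda_u\otimes\QZ\to H^1(X^s,j_*W)$. The invariants are thus isogenous to $\Lambda_u^\Gamma\otimes\QZ$.
\end{proof}

\begin{remark}
For a fibration $Y\to X$ as in the proof of Theorem \ref{descent}, the group $\Br(Y)/\Br(X)$ studied in \cite[\S7]{Izq} is $\Sha^1_{nr}(J)$. It can be much larger than $\Sha^1(J)$. For instance, if $X=\mathbb P^1_k$ and $J$ is constant, then $\Sha^1_{nr}(J)=H^1(k,J)$ while $\Sha^1(J)=0$. The condition at one place in Theorem \ref{descent} therefore cannot be omitted.
\end{remark}

\section{\textsc{Some remarks on the limits of the duality}}

\subsection{The case $k=\CC((t))$}

There is in general no perfect pairing of any kind between $\overline{\Sha^1(A)}$ and $\overline{\Sha^1(A^t)}$.

\begin{proposition}\label{nodual}
Let $k=\CC((t))$ and let $\Gamma$ be a finite group. There are a curve $X$ and an abelian variety $A$ over $k(X)$, with good reduction everywhere, such that
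$$\overline{\Sha^1(A)}\cong(\Gamma^{ab})^2\qquad\text{and}\qquad\overline{\Sha^1(A^t)}\cong(\Z/|\Gamma|)^2.$$
\end{proposition}

\begin{proof}
Let $\cA_0$ be an abelian scheme over a smooth projective connected complex curve $X_0$, with homology local system $\mathbb H$ and torsion subsheaf $W$. Let $X$ and $\cA$ be obtained by base change to $k$. By the Hochschild--Serre spectral sequence,
$$H^1(X,W)=H^1(X_0,W)\oplus H^1(k,H^0(X_0,W)).$$
This group maps onto $H^1(X,\cA)\supseteq\Sha^1(A)$ with divisible kernel.

For each place $v$, the map $\Spec k(v)\to X_0$ extends to the valuation ring of $k(v)$, which is strictly henselian. So the first summand is locally trivial. For $x\in X_0(\CC)$, the second summand injects into $H^1(k,W_x)$. This group equals $H^1(k,\cA_x)$, because $\cA_x(k)$ is divisible, and so it injects into $H^1(K_x,A)$. Hence the inverse image of $\Sha^1(A)$ is exactly $H^1(X_0,W)$. By Poincar\'e duality,
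$$\overline{\Sha^1(A)}=\overline{H^1(X_0,W)}=H^2(X_0(\CC),\mathbb H)_{tors}=(\mathbb H_{\pi_1(X_0(\CC))})_{tors}.$$

Now choose $X_0$ with a connected \'etale Galois cover of group $\Gamma$. Let $E$ be a complex elliptic curve and $I\subset\Z[\Gamma]$ the augmentation ideal. Take for $\cA_0$ the twist of $I\otimes E$ by the cover. Its dual is the twist of $I^\vee\otimes E$, where $I^\vee=\Z[\Gamma]/\Z\sum_{\gamma}\gamma$. The coinvariants of $I$ and $I^\vee$ are $\Gamma^{ab}$ and $\Z/|\Gamma|$.
\end{proof}

The example in the introduction is the case of the alternating group $\Gamma=\mathfrak A_5$.

\subsection{The case where $k$ is $p$-adic}

Let $k$ be a $p$-adic field, and let $\ell\ne p$. Theorem 6.9 of \cite{Izq} puts $\overline{\Sha^1(A)}\{\ell\}$ and $\overline{\Sha^2(\tilde A)}\{\ell\}$ in duality, under a hypothesis on $A$ at every place. Without it, the pairing can be degenerate.

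\begin{example}
Let $X$ be an elliptic curve with good reduction and a rational point of order $\ell$. Let $A=E_K$, where $E$ is a Tate curve over $k$. Comparing eigenvalues of Frobenius gives $\mathrm{Hom}_{G_k}(V_\ell X,V_\ell E)=0$. So $\Sha^1(A)\{\ell\}$ is finite, by Corollary \ref{corank}.

Choose $c\in H^1(X,\mu_\ell)$ with non-zero image in $\Pic(X)$, and let $a\in H^1(X,E)$ be its image under $\mu\subset E$. At each place $v$, the map $H^1(k(v),\mu_\ell)\to H^1(k(v),E)$ factors through $H^1(k(v),\Gm)=0$, by Tate uniformisation. So $a\in\Sha^1(A)$. Over $k^s$, the group $\mu_\ell$ is a direct summand of ${}_\ell E$, and $E(X^s)=E(k^s)$ is divisible. So $a\ne0$.

On a small open $V$, the class $c$ comes from a unit. Hence $a$ lies in the image of the divisible group $\cO(V)^\times\otimes\QZ$ in $H^1(V,E)$. By Theorem \ref{kernel}, $a$ is a non-zero element of $\overline{\Sha^1(A)}\{\ell\}$ which is orthogonal to $\Sha^2(\tilde A)$.
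\end{example}

Finally, it is asked in \cite[\S7.2]{Izq} whether $\Sha^1(J)\{\ell\}_{div}=0$ for all Jacobians $J$ when $X$ has genus $0$. This already fails for elliptic curves.

\begin{example}
Let $E:y^2=g(x)$ be an elliptic curve over $k$, with good reduction and without complex multiplication. Let $A$ be the elliptic curve $g(u)y^2=g(x)$ over $K=k(u)$. It is the twist of $E$ by the double cover $E\to\mathbb P^1$, so
$$H^1(\mathbb P^1_{k^s},j_*V_\ell\cA)=H^1(E^s,\Q_\ell)\otimes V_\ell E=\mathrm{End}(V_\ell E).$$
The invariants form the centraliser of Frobenius, which has dimension at least $2$. The group $A(K)$ consists of the morphisms of curves $E\to E$ that commute with $-1$, and has rank $1$. By Corollary \ref{corank}, $\Sha^1(A)$ contains $\Q_\ell/\Z_\ell$ for every $\ell\neq p$.
\end{example}

\end{document}
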